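\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ta}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\KL}[2]{D\left(#1\,\middle\|\,#2\right)}

\title{On the zero-error capacity of the union channel without feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

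\maketitle

\begin{abstract}
In the union channel of Chang and Wolf, each of $T$ senders picks one of $q$ frequencies, and the receiver learns which frequencies were picked. The zero-error capacity without feedback lies between the rate of frequency division and the channel capacity, and for large $q/T$ these differ by a constant per user. We prove that frequency division is asymptotically optimal, even if the receiver also learns multiplicities. The average zero-error capacity is $\ln(q/T)+o(1)$ as $q/T\to\infty$, uniformly in $T$, and for fixed $T$ the error term is polynomially small in $q$. For fixed $T$ we also determine the entire zero-error capacity region to within $O(1/\ln q)$. This is the true order of the largest advantage over frequency division at unequal rates.
\end{abstract}

\section{Introduction}

The \emph{$T$-user union channel}, or A-channel, was introduced by Chang and Wolf~\cite{CW}. It takes one symbol $x_j\in[q]:=\{1,\dots,q\}$ from each of $T\ge2$ senders and outputs the set $\{x_1,\dots,x_T\}$. Their B-channel, which we call the \emph{multiset channel}, also reports how many senders chose each symbol. The two channels coincide for $T=2$, and for $T=q=2$ they are the binary adder channel.

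A \emph{code} of length $n$ is a tuple $(A_1,\dots,A_T)$ of nonempty subsets of $[q]^n$, and its rates are $\frac1n\ln|A_j|$. All rates and entropies are in nats. The code is \emph{uniquely decodable} if the $n$ outputs always determine the $T$ codewords. The \emph{zero-error capacity region} is the closure of the set of nonnegative tuples dominated by the rates of uniquely decodable codes. We denote it by $\cO$ for the union channel and by $\cO^+$ for the multiset channel, so that $\cO\subseteq\cO^+$. As the channels are deterministic, these are also the capacity regions of deterministic codes under the maximal error criterion. We write $\cE$ for the capacity region of the union channel under vanishing average error. The \emph{average capacity} of a region $\cC$ is
\[
R(\cC):=\max\left\{\tfrac1T(R_1+\dots+R_T) : (R_1,\dots,R_T)\in\cC\right\}.
\]
Throughout, $m:=q/T$ is the number of symbols per user.

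The region $\cE$ is given by the theorem of Ahlswede~\cite{Ahl} and Liao~\cite{Liao}, and $R(\cE)$ was studied in~\cite{CW}. There are at most $(q+T)^T/T!$ outputs, and independent uniform inputs nearly exhaust this bound when $m$ is large. Consequently
\begin{equation}\label{shannon}
R(\cE)=\ln m+\ln T-\tfrac1T\ln T!+o(1)\quad\text{as }m\to\infty.
\end{equation}
On the other side, \emph{frequency division} gives each user a private set of symbols and shows that $R(\cO)\ge\ln\lfloor m\rfloor$. For two users, the constructions of Chang and Wolf improve this to $\ln\frac{q+1}{2}$ for odd $q$ and to $\ln\frac12\sqrt{q(q+2)}$ for even $q$. The resulting gap is half a bit per user for $T=2$, and it tends to one nat per user as $T$ grows.

Jiang, Polyanskii and Vorobyev~\cite{JPV} compared the four capacities of the two-user union channel, with or without feedback and with zero or vanishing error. They completed the determination of the average channel capacity with feedback. Their conjectured value of the binary zero-error capacity with feedback was confirmed by Florin, Ho and Jiang~\cite{FHJ}. For $R(\cO)$, the only upper bound in their table is $R(\cE)$.

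Progress on converses has concentrated on the binary adder channel. The bounds of Urbanke and Li~\cite{UL}, Ordentlich and Shayevitz~\cite{OS}, and Austrin, Kaski, Koivisto and Nederlof~\cite{AKKN} apply when one rate is nearly maximal. Lindstr\"om's bound~\cite{Lin} of $3/2$ bits on the sum rate stood until Zhang~\cite{Zhang} lowered it to $1.4884$. Yu~\cite{Yu} then showed that the truth lies between $1.3186$ and $1.4801$. For large alphabets we know of no earlier upper bound on $R(\cO)$ that is better than~\eqref{shannon}. The variant in which all users share one codebook behaves differently; see~\cite{GG,DPSV}.

We close the gap for large alphabets. In Section~\ref{sec:fixed} we show that, for every fixed $T$ and some $c=c(T)>0$,
\[
R(\cO)=\ln(q/T)+O(q^{-c}).
\]
In Section~\ref{sec:region} we treat the whole region. Frequency division achieves all rates with $\sum_j e^{R_j}\le q-T$, and we prove that
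\[
\max\Big\{\sum\nolimits_j e^{R_j} : (R_1,\dots,R_T)\in\cO\Big\}=q+\Theta(q/\ln q).
\]
In Section~\ref{sec:many} we prove that $R(\cO)=\ln m+o(1)$ as $m\to\infty$, no matter how fast $T$ grows. All three statements hold for $\cO^+$ as well. Thus the whole advantage of~\eqref{shannon} over frequency division disappears once errors are forbidden. Table~\ref{table} lists the bounds on the average capacity, with the new ones in bold. The results are asymptotic, and we claim no numerical improvement for small $q$.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
\hline
users & lower bound on $R(\cO)$ & upper bound on $R(\cO)$ & $R(\cE)$\\ \hline
$T=2$ & $\ln m+\Omega(1/q)$ & $\bm{\ln m+O(q^{-c})}$ & $\ln m+\frac12\ln2+o(1)$\\
$T$ fixed & $\ln m-O(1/q)$ & $\bm{\ln m+O(q^{-c})}$ & $\ln q-\frac1T\ln T!+o(1)$\\
$T\to\infty$ & $\ln m-O(1/m)$ & $\bm{\ln m+O((\ln m)^{-c})}$ & $\ln m+1+o(1)$\\ \hline
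\end{tabular}
\caption{Average capacities without feedback as $m=q/T\to\infty$.}\label{table}
\end{table}

The converses share one mechanism. Two codewords of different users remain recoverable after we erase coordinates where they agree. If the users share symbols, then we can correlate their codewords so that they agree often. Each agreement lowers the joint entropy by about $\ln m$, but it shortens the description of the pair by about $2\ln m$. The difference must be paid for by redundancy in the code, and a code that beats frequency division has little redundancy.

Several ingredients have precedents. The erasure property is the $q$-ary form of an observation of van Tilborg~\cite{vT}, which was combined with isoperimetric inequalities in~\cite{UL,AKKN}. Coupling two sequences one coordinate at a time is a method of Marton~\cite{Marton}. Lemma~\ref{contraction} is an instance of the monotonicity under wirings found by Beigi and Gohari~\cite{BG}. The second moment computation in Section~\ref{sec:fixed} follows the proof by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} of the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}. We prove everything that we need from these sources. Section~\ref{sec:open} contains open problems.

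\section{Erasures and couplings}\label{sec:tools}

From now on, unique decodability refers to the multiset channel unless we say otherwise. Let $h$ be the binary entropy function and $D$ the relative entropy. We define
\[
\om(t):=t-t\ln t\quad(t\ge0).
\]
This function is concave, increases on $[0,1]$, and has maximum $\om(1)=1$. For $t\in[0,1]$ we have $\max(t,h(t))\le\om(t)\le2t^{2/3}$. The tangent lines give
\begin{equation}\label{tangent}
\om(t)\le\tau+t\ln(1/\tau)\quad\text{for all }t\ge0,\ \tau>0.
\end{equation}
For every distribution $P$ on $[q]$ and every $z>0$,
\begin{equation}\label{entropy}
H(P)=\ln z-1+\frac1z\sum_x\om(zP(x)).
\end{equation}
Put $c_0:=(2T)^{-3/2}$. Then
\begin{equation}\label{small}
\om(u_1)+\dots+\om(u_T)\le1\quad\text{whenever }0\le u_1,\dots,u_T\le c_0.
\end{equation}

A \emph{cell} is a pair $v=(i,x)\in[n]\times[q]$, and $\avg{\cdot}$ denotes the average over all cells. For a word $a\in[q]^n$, let $e(a)$ be the indicator vector of the cells $(i,a_i)$. The multiset channel outputs $\sum_je(a^j)$ when user $j$ sends $a^j$.

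\begin{lemma}\label{cancel}
Let $(A_1,\dots,A_T)$ be uniquely decodable, and let $J,J'\subseteq[T]$ be disjoint. Then the codewords $a^j\in A_j$, $j\in J\cup J'$, are determined by $\sum_{j\in J}e(a^j)-\sum_{j\in J'}e(a^j)$. In particular, codewords $a,b$ of two different users remain determined after both are erased on any set of coordinates where they agree.
\end{lemma}

\begin{proof}
If $(a^j)$ and $(b^j)$ give the same vector, then $\sum_Je(a^j)+\sum_{J'}e(b^j)=\sum_Je(b^j)+\sum_{J'}e(a^j)$. Fix any codewords for the remaining users. Unique decodability gives $a^j=b^j$ for all $j\in J\cup J'$. For the last claim, the erased words determine $e(a)-e(b)$.
\end{proof}

\begin{lemma}\label{erase}
Let $X$ be a random symbol and $F$ an event of probability $s$ such that $\Pr(X=x,\,F)\le1/z$ for all $x$. Let $\tilde X$ equal $*$ on $F$, and $X$ otherwise. Then $H(\tilde X)\le H(X)-s\ln z+2h(s)$.
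\end{lemma}

\begin{proof}
We have $H(\tilde X)+sH(X\mid F)=H(X,\one_F)\le H(X)+h(s)$. Moreover $H(X\mid F)\ge\ln(sz)$ and $-s\ln s\le h(s)$.
\end{proof}

\begin{definition}
Let $P,Q$ be distributions on a finite set, let $0\le w\le\min(P,Q)$, and put $|w|:=\sum_xw(x)$. The \emph{flagged coupling} with weight $w$ does the following. With probability $w(x)$ it raises a flag and outputs $(x,x)$. With the remaining probability $1-|w|$ it outputs independent samples from $(P-w)/(1-|w|)$ and $(Q-w)/(1-|w|)$.

Now let $U,V$ be random sequences of the same length with prescribed laws. Let $P_s$ be the law of $U_s$ given $U_{<s}$, and $Q_s$ the law of $V_s$ given $V_{<s}$. A \emph{sequential coupling} draws $(U_s,V_s)$, for $s=1,2,\dots$, from the flagged coupling of $P_s$ and $Q_s$, with a weight $w_s$ that depends on $(U_{<s},V_{<s})$. It is \emph{$\rho$-weak}, where $0<\rho<1$, if always $w_s\le\frac\rho2\min(P_s,Q_s)$.
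\end{definition}

A sequential coupling preserves the laws of $U$ and $V$. It can also be realized by drawing all of $U$ first and then generating $V$ causally: given $U_s=x$ and the two pasts, raise the flag and set $V_s=x$ with probability $w_s(x)/P_s(x)$, and otherwise draw $V_s$ from $(Q_s-w_s)/(1-|w_s|)$.

The danger in such a coupling is that the two users exploit past agreements to avoid future ones. The next lemma limits this effect. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{contraction}
Consider a $\rho$-weak sequential coupling, and let $\phi=\phi(U)\in[0,1]$ satisfy $\E\phi>0$. Let $\Q$ be the law of $V$ after the joint law is reweighted by $\phi/\E\phi$. Then the relative entropy of $\Q$ with respect to the original law of $V$ is at most $\rho\ln(1/\E\phi)$.
\end{lemma}

\section{Average zero-error capacity for a fixed number of users}\label{sec:fixed}

In this section and the next, all constants, including those implied by $O(\cdot)$ and $\lesssim$, depend only on $T$, and $q$ is sufficiently large.

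\begin{theorem}\label{fixed}
For every $T\ge2$ there is $c>0$ such that
\[
\ln\lfloor q/T\rfloor\le R(\cO)\le R(\cO^+)\le\ln(q/T)+O(q^{-c}).
\]
\end{theorem}

\begin{proof}
Only the last inequality needs proof. Write $R(\cO^+)=\ln m+g$, and assume $g>0$. Fix $\eps>0$ and a uniquely decodable code with $\prod_j|A_j|\ge e^{-\eps n}(me^g)^{Tn}$. Let $a^j$ be uniform on $A_j$.

\medskip\noindent\textbf{Step 1: no pattern is too popular.} We claim that for every $j$, $S\subseteq[n]$ and $u\in[q]^S$,
\begin{equation}\label{spread}
\Pr(a^j_S=u)\le e^{\eps n}(T^T/q)^{|S|}.
\end{equation}
Keep the words of $A_j$ that equal $u$ on $S$. In each other codebook keep the words with the most frequent pattern on $S$. Deleting the coordinates in $S$ leaves a uniquely decodable code of length $n-|S|$. Hence
\[
\Pr(a^j_S=u)\,q^{-(T-1)|S|}\prod_k|A_k|\le(me^g)^{T(n-|S|)},
\]
which implies~\eqref{spread}.

\medskip\noindent\textbf{Step 2: locating the gain.} For $v=(i,x)$, let $p_{j,v}:=m\Pr(a^j_i=x\mid a^j_{<i})$ and $\bar p_{j,v}:=\E p_{j,v}$. Set
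\[
\Gamma_v:=\sum_j\om(\bar p_{j,v})-1,\qquad d_v:=\sum_j\big(\om(\bar p_{j,v})-\E\om(p_{j,v})\big).
\]
Every summand of $d_v$ is nonnegative by concavity. By~\eqref{entropy} and the chain rule, $\avg{\Gamma-d}\ge g-\eps$, and
\begin{equation}\label{redundancy}
\sum_j\Big(\sum_iH(a^j_i)-H(a^j)\Big)=nT\avg{d}.
\end{equation}
Call $v$ \emph{good} if $\Gamma_v>d_v/2$. Then $g+\avg{d}/2\le\avg{\Gamma\one_{\text{good}}}+\eps$.

Assign to each good cell an ordered pair $(j,k)$, where $\bar p_{k,v}$ is the largest of the $T$ means and $\bar p_{j,v}$ is the second largest. With $t_v:=\min(\bar p_{j,v},1)$ we have
\[
0<\Gamma_v\le(T-1)\om(t_v)-(1-\om(\bar p_{k,v})).
\]
Fix the pair $(j,k)$ whose set $V_0$ of good cells has the largest total $\Gamma$. Write $a:=a^j$, $b:=a^k$, $\bar p_v:=\bar p_{j,v}$, $r_v:=p_{k,v}$, and $\delta:=\avg{\bar p\one_{V_0}}\le1/T$. Since $\Gamma_v\le T\om(t_v)$ on $V_0$, Jensen's inequality gives
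\begin{equation}\label{gain}
g+\avg{d}\lesssim\om(\delta)+\eps.
\end{equation}
For $v\in V_0$, we deduce from~\eqref{small} and $d_v<2\Gamma_v$ that
\begin{equation}\label{owner}
\E r_v\ge c_0,\qquad \E[1-\om(r_v)]\le1-\om(\E r_v)+d_v\le2T\om(t_v).
\end{equation}
It remains to show that $\delta$ is small. We do so by making a constant fraction of the symbols of $a$ in $V_0$ agree with $b$.

\medskip\noindent\textbf{Step 3: $b$ cannot easily avoid $V_0$.} Put $\eta:=1/(6T^{T+1})$. We claim that there are constants $\rho\in(0,1/8]$ and $c_1>0$ with the following property. If $v\in V_0$, and $\Q$ has relative entropy at most $\rho\ln(4/(\eta t_v))$ with respect to the law of $b$, then
\begin{equation}\label{robust}
\E_{\Q}\min(r_v,1)\ge c_1.
\end{equation}
First suppose that $t_v\le t_0$, where $t_0$ is a small constant. By~\eqref{owner} and Markov's inequality, $\Pr(r_v<1/2)\le\sqrt{t_v}$. The data processing inequality for this event yields
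\[
\Q(r_v<1/2)\cdot\tfrac12\ln(1/t_v)\le\tfrac18\ln(4/(\eta t_v))+\ln2\le\tfrac14\ln(1/t_v).
\]
So the left side of~\eqref{robust} is at least $1/4$. Now suppose that $t_v>t_0$. For every $K>e$ and $r\ge0$ we have $r\le K\min(r,1)+(1-\om(r))/\ln(K/e)$. Taking $K$ to be a large constant, we get from~\eqref{owner} that $\E\min(r_v,1)\ge2c_1$ for a constant $c_1\in(0,1/4]$. Pinsker's inequality then gives~\eqref{robust} if $\rho$ is small enough.

\medskip\noindent\textbf{Step 4: hiding $a$ in noise.} Let $W(a):=\{i:(i,a_i)\in V_0\}$, so that $\E|W(a)|=nT\delta$. Declare each $i\in W(a)$ a \emph{copy} independently with probability $\eta$. Let $y_i:=a_i$ at the copies, and let all other $y_i$ be independent and uniform on $[q]$. Given $a$, the density of $y$ with respect to the uniform law is
\[
\ell_a(y)=\prod_{i\in W(a)}\big(1+\eta(q\one[y_i=a_i]-1)\big).
\]
For a fixed codeword $a'$,
\[
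\E[\ell_{a'}(y)\mid a]=\prod_{i\in W(a)\cap W(a')}\big(1+\eta^2(q\one[a_i=a_i']-1)\big)\le\prod_{i\in W(a)}\big(1+\eta^2q\one[a_i=a'_i]\big).
\]
Expand the last product and average over $a'\in A_j$. By~\eqref{spread}, the result is at most $e^{\eps n}(1+\eta^2T^T)^{|W(a)|}$. Jensen's inequality, conditionally on $a$, now gives
\begin{equation}\label{planted}
\KL{y}{\text{uniform}}\le\eps n+\eta^2T^T\,\E|W(a)|=n(\eps+\eta\delta/6).
\end{equation}

For $v=(i,x)$ define
\[
\pi_v:=m\Pr(i\text{ is a copy and }a_i=x\mid y_{<i}),\qquad\kappa_i:=\Pr(i\text{ is a copy}\mid y_{<i})\le\eta.
\]
Then $\E\pi_v=\eta\bar p_v\one_{V_0}(v)$, and the law of $y_i$ given $y_{<i}$ is $P_i(x)=(1-\kappa_i)/q+\pi_v/m$. By the chain rule, the left side of~\eqref{planted} equals $n\avg{\E[1-\om(qP_i(x))]}$. If $\pi_v>1$, then $qP_i(x)\ge2\pi_v$, and so $1-\om(qP_i(x))\ge\pi_v/3$. Therefore $\pi'_v:=\pi_v\one[\pi_v\le1]$ satisfies $\avg{\E\pi'}\ge\eta\delta/2-3\eps$. With $V_1:=\{v\in V_0:\E\pi_v'\ge\eta\bar p_v/4\}$, it follows that
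\begin{equation}\label{light}
\avg{\one_{V_1}\E\pi'}\ge\eta\delta/4-3\eps.
\end{equation}

\medskip\noindent\textbf{Step 5: creating agreements.} The law of $b_i$ given $b_{<i}$ is $Q_i(x)=r_v/m$. Couple $y$ and $b$ sequentially with the weights
\[
w_i(x):=\tfrac\rho4\min(r_v,1)\,P_i(x)\,\one[\pi_v\le1].
\]
When $\pi_v\le1$ we have $P_i(x)\le2/m$. So the coupling is $\rho$-weak, and $w_i(x)\le1/m$. We realize it by drawing $a$, the copies and $y$ first, and then generating $b$ causally from $y$.

Let $S$ be the set of flagged copies, and let $s:=\E|S|/n\le\eta T\delta\le\delta$. The words $a$ and $b$ agree on $S$. Given $y_{<i}$ and $b_{<i}$, the probability that $i\in S$ and $a_i=x$ is $\frac\rho4\min(r_v,1)\pi'_v/m$. For $v\in V_1$, Lemma~\ref{contraction} with $\phi=\pi'_v$, together with~\eqref{robust}, gives $\E[\pi'_v\min(r_v,1)]\ge c_1\E\pi'_v$. Hence, by~\eqref{light},
\begin{equation}\label{agree}
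\delta\lesssim s+\eps.
\end{equation}

\medskip\noindent\textbf{Step 6: counting.} By the chain rule, $I(a;b)$ is at most the sum over $i$ of the expected relative entropy, with respect to $Q_i$, of the law of $b_i$ given $a$, the copies, $y_{<i}$ and $b_{<i}$. There are two cases.

If $i$ is not a copy, then $y_i$ is uniform. The uniform law is pointwise at most $P_i/(1-\kappa_i)$, so the law of $b_i$ is at most $Q_i/(1-\kappa_i)$. The relative entropy is then at most $2\kappa_i$.

If $i$ is a copy, let $v=(i,a_i)$. Then $b_i$ is set to $a_i$ by a flag with some probability $\ta\le\min(r_v,1)$, and otherwise it is drawn from a law that is at most $2Q_i$. By convexity, the relative entropy is at most $\ta\ln(m/r_v)+\ln2\le\ta\ln m+2$.

The expected number of copies is $\sum_i\E\kappa_i=\eta T\delta n\le\delta n/4$. Thus $I(a;b)\le sn\ln m+\delta n$. On the other hand, by Lemma~\ref{cancel} we may erase $a$ and $b$ on $S$. Lemma~\ref{erase} with $z=m$ gives
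\[
H(a)+H(b)-I(a;b)=H(a,b)\le\sum_i\big(H(a_i)+H(b_i)\big)-2sn\ln m+4nh(s).
\]
By~\eqref{redundancy}, we obtain $s\ln m\le T\avg d+5\om(\delta)$. Combining this with~\eqref{gain} and~\eqref{agree} yields
\[
\delta\ln m\le C\big(\om(\delta)+\eps\ln m\big)
\]
for a constant $C$. Applying~\eqref{tangent} with $\tau=m^{-1/(2C)}$, we get $\delta\lesssim m^{-1/(2C)}+\eps$. Finally, we insert this into~\eqref{gain} and let $\eps\to0$ to conclude that $g\lesssim m^{-1/(3C)}$.
\end{proof}

\begin{remark}
With the base-$q$ logarithms of~\cite{JPV}, the average zero-error capacity of the two-user union channel is $1-1/\log_2q+O(q^{-c})$, whereas its average channel capacity is $1-1/(2\log_2q)+O(1/q)$.
\end{remark}

\section{Zero-error capacity region}\label{sec:region}

At unequal rates frequency division can be beaten by more than a polynomially small amount. We determine the order of the largest possible gain.

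\begin{theorem}\label{region}
For every $T\ge2$ there are $c,C>0$ such that the following hold for all large $q$.
\begin{enumerate}
\item The region $\cO$ contains every nonnegative tuple with $\sum_je^{R_j}\le q-T$. It also contains a tuple with $\sum_je^{R_j}\ge q+cq/\ln q$.
\item Every tuple in $\cO^+$ satisfies $\sum_je^{R_j}\le q+Cq/\ln q$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first claim of part 1, give user $j$ a private set of $\lceil e^{R_j}\rceil$ symbols. For the second, let users $3,\dots,T$ each send a reserved symbol, which leaves $q':=q-T+2$ symbols. Put $k:=\lfloor q'/\ln q'\rfloor$, and let $n$ be a multiple of $q'$. Let $A_1$ consist of the words in which each symbol of $[q']$ occurs $n/q'$ times. Let $A_2\subseteq[k]^n$ have minimum distance greater than $kn/q'$. The greedy construction gives $|A_2|\ge k^n/(2^nk^{kn/q'})\ge(k/(2e))^n$.

The output of the union channel contains two symbols of $[k]$ in at most $kn/q'$ coordinates, and elsewhere it reveals the symbol of user 2. So the receiver recovers the word of user 2 by erasure decoding, and then the word of user 1. Letting $n\to\infty$ gives $R_1=\ln q'$, $R_2\ge\ln(k/(2e))$, and $\sum_je^{R_j}\ge q+k/(2e)$.

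For part 2, take a uniquely decodable code with rates $R_j$, and put $\al_j:=e^{R_j}/\sum_ke^{R_k}$ and $L:=\ln q$. Since
\begin{equation}\label{weighted}
\sum_j\al_j\big(R_j-\ln(\al_jq)\big)=\ln\Big(\frac1q\sum_ke^{R_k}\Big),
\end{equation}
it suffices to show that the left side is $O(1/L)$.

\medskip\noindent\textbf{Step 1: coupling in random order.} Choose a uniformly random permutation $\sigma$ of $[n]$ and, independently, a uniformly random pair of users for each time $s\in[n]$. At time $s$ we generate coordinate $\sigma(s)$ of all codewords. Let $P_{j,s}$ be the law of that coordinate of a uniform word $a^j\in A_j$, given its coordinates $\sigma(1),\dots,\sigma(s-1)$. The chosen pair $\{j,k\}$ uses the flagged coupling with weight $\min(P_{j,s},P_{k,s},1/q)$. Every other user $l$ samples independently from $P_{l,s}$. Let $\cF_s$ consist of $\sigma$, all the chosen pairs, and all symbols and flags up to time $s$.

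Each $a^j$ is uniform on $A_j$ and independent of $\sigma$. Let $H_j(s):=\E H(P_{j,s})$. By symmetry of $\sigma$, for $s\ge t$,
\begin{equation}\label{han}
H_j(s)\le H\big(a^j_{\sigma(s)}\mid\sigma,a^j_{\sigma(1)},\dots,a^j_{\sigma(t-1)}\big)=H_j(t).
\end{equation}
This is the monotonicity behind Han's inequality~\cite{Han}. Hence
\[
f(s):=\sum_j\al_j\big(H_j(s)-\ln(\al_jq)\big)
\]
is nonincreasing, and its average over $s$ is~\eqref{weighted}. Put $M:=\frac1n\sum_s\max(f(s),0)$. We may assume that $\sum_sf(s)\ge0$ and $M\ge1/L$, and we shall prove that $M\lesssim1/L$. For each pair of users, define
\[
\al_{jk}:=\min(\al_j,\al_k),\qquad o_{jk}(s):=\E\sum_x\min\big(P_{j,s}(x),P_{k,s}(x),1/q\big).
\]

\medskip\noindent\textbf{Step 2: overlaps are small.} We claim that for every pair and every $t$ with $f(t)\ge0$,
\begin{equation}\label{overlap}
\frac{\al_{jk}}{n}\sum_{s\ge t}o_{jk}(s)\lesssim\frac{f(t)+M}{L}.
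\end{equation}
The pair $\{j,k\}$ is flagged at time $s$ with probability $\phi_s:=o_{jk}(s)/\binom T2$. Let $Z_s$ be its flagged symbol, or $*$ if there is none. Given $\cF_{s-1}$ and $Z_s$, the new symbols of $j$ and $k$ are independent. Their mutual information given $\cF_{s-1}$ is therefore at most $H(Z_s)\le\phi_sL+h(\phi_s)$. By the chain rule,
\[
H(a^j,a^k\mid\cF_{t-1})\ge\sum_{s\ge t}\big(H_j(s)+H_k(s)-\phi_sL-h(\phi_s)\big).
\]
By Lemma~\ref{cancel}, we may erase both words wherever the pair is flagged. We apply Lemma~\ref{erase} conditionally on $\cF_{t-1}$ with $z=q$, and use~\eqref{han}, to get
\[
H(a^j,a^k\mid\cF_{t-1})\le\sum_{s\ge t}\big(H_j(t)+H_k(t)-2\phi_sL+4h(\phi_s)\big).
\]
By~\eqref{tangent}, $5h(\phi_s)\le\phi_sL/2+5q^{-1/10}$. By~\eqref{han},
\[
\al_{jk}\big(H_j(t)-H_j(s)+H_k(t)-H_k(s)\big)\le f(t)-f(s).
\]
Consequently
\[
\frac{\al_{jk}L}{2}\sum_{s\ge t}\phi_s\le\sum_{s\ge t}\big(f(t)-f(s)\big)+5nq^{-1/10}.
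\]
Here $-\sum_{s\ge t}f(s)\le\sum_{s<t}f(s)\le nM$ and $q^{-1/10}\lesssim M$. This proves~\eqref{overlap}.

\medskip\noindent\textbf{Step 3: gain requires overlap.} We claim that
\begin{equation}\label{holder}
f(s)\lesssim\sum_{j<k}\ \min_{\ta\in\{1/3,\,2/3\}}\al_{jk}^{\ta}\,o_{jk}(s)^{1-\ta}.
\end{equation}
For a symbol $x$, write $z_j:=qP_{j,s}(x)$ and $u_j:=\al_jz_j$. By~\eqref{entropy}, $f(s)$ is the mean of $\sum_j\om(u_j)-1$ over the history and a uniform $x$. Let $u_k$ be the largest of the $u_j$. By~\eqref{small}, only the case $u_k\ge c_0$ contributes positively, and its contribution is at most $2\sum_{j\ne k}\min(u_j,1)^{2/3}$.

Fix $j\ne k$ in this case. Put $y:=\min(u_j,1)$ and $o:=\min(z_j,z_k,1)$. Since $z_k\ge c_0$, we have $y\le\min(z_j,1)\le o/c_0$. For both values of $\ta$ we claim that
\[
y^{2/3}\lesssim\big(\al_{jk}(1+z_j+z_k)\big)^\ta o^{1-\ta}.
\]
If $\al_{jk}=\al_k$, this follows from $y^{2/3}\le y^{1-\ta}$ and $\al_kz_k\ge c_0$. If $\al_{jk}=\al_j$ and $z_j\ge1$, it follows from $y^{2/3}\le(\al_jz_j)^\ta$ and $o\ge c_0$. If $\al_{jk}=\al_j$ and $z_j<1$, it follows from $y^{2/3}\le\al_j^\ta z_j^{1-\ta}$. The means of $1+z_j+z_k$ and $o$ are $3$ and $o_{jk}(s)$. H\"older's inequality now gives~\eqref{holder}.

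\medskip\noindent\textbf{Step 4: summing over levels.} For $\la\in\{M/2,M,2M,\dots\}$, let $n\tau_\la$ be the number of times $s$ with $\la<f(s)\le2\la$. If there are such times, apply~\eqref{overlap} with $t$ the first of them, and sum~\eqref{holder} over them using H\"older's inequality. For some pair, with $\al=\al_{jk}$, we obtain
\[
\la\tau_\la\lesssim(\al\tau_\la)^\ta\Big(\frac{\la}{\al L}\Big)^{1-\ta}\quad\text{for both }\ta\in\{1/3,2/3\}.
\]
Solving for $\la\tau_\la$ shows that
\[
\la\tau_\la\lesssim\frac1L\sum_{j<k}\min\left(\sqrt{\la/\al_{jk}},\ \al_{jk}/\la\right).
\]
For each pair, the sum of the minimum over all $\la$ is bounded by an absolute constant. Hence $M\le M/2+\sum_\la2\la\tau_\la\le M/2+O(1/L)$.
\end{proof}

\begin{remark}
Theorem~\ref{region} shows that every point of $\cO^+$ is within $O(1/\ln q)$, in each rate, of a point achieved by frequency division. For $T=2$ it also locates the corner point: the largest $R_2$ with $(\ln q,R_2)\in\cO$ is $\ln q-\ln\ln q+O(1)$. The corner point for $q=2$ is the subject of~\cite{UL,OS,AKKN}.
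\end{remark}

\section{Average zero-error capacity for many users}\label{sec:many}

When $T$ is large compared with $m$, a given pair of users may almost never meet, and naming the sender of a symbol is too expensive. We therefore split the users into two groups and couple the anonymous outputs of the groups. In this section all constants are absolute.

\begin{theorem}\label{many}
There is $c>0$ such that for all $T\ge2$ and $q\ge2T$, with $m=q/T$,
\[
\ln\lfloor m\rfloor\le R(\cO)\le R(\cO^+)\le\ln m+O\big((\ln m)^{-c}\big).
\]
\end{theorem}

We need a bound on the entropy of a distribution $P$ on $\{0,1,2,\dots\}$ with mean $\mu$. If $\ta_0=1$ and $\ta_1,\ta_2,\dots>0$, then nonnegativity of relative entropy gives
\begin{equation}\label{gibbs}
H(P)\le\sum_kP(k)\ln(1/\ta_k)+\sum_{k\ge1}\ta_k.
\end{equation}
The choice $\ta_k=\tau^k$ yields
\begin{equation}\label{geometric}
H(P)\le\mu\ln(1/\tau)+2\tau\quad\text{for }0<\tau\le1/2.
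\end{equation}

\begin{proof}[Proof of Theorem~\ref{many}]
Counting outputs gives $R(\cO^+)\le\ln(e(m+1))$, so we may assume that $m$ is large. Put $L:=\ln m$ and $K:=L^{1/7}$. Take a uniquely decodable code with $\sum_j\ln|A_j|=nT(L+g)$ and $g>0$, and let the $a^j\in A_j$ be independent and uniform. There are $nq=nTm$ cells.

\medskip\noindent\textbf{Step 1: two groups.} For $v=(i,x)$, let $p_{j,v}:=\Pr(a^j_i=x)$ and $p_v:=\sum_jp_{j,v}$. Choose an \emph{owner} of $v$ among the users that maximize $p_{j,v}$. Let
\[
\delta:=m\avg{p_v-\max\nolimits_jp_{j,v}}.
\]
This is the expected fraction of the $nT$ transmitted symbols that lie in cells not owned by their senders.

Split the users uniformly at random into two groups. The expected product of the two resulting parts of $p_v$ is $\frac14(p_v^2-\sum_jp_{j,v}^2)\ge\frac14p_v(p_v-\max_jp_{j,v})$. The smaller part is at least this product divided by $p_v$. So there is a set $J\subseteq[T]$ such that $\xi:=\sum_{j\in J}e(a^j)$ and $\zeta:=\sum_{j\notin J}e(a^j)$ satisfy
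\begin{equation}\label{split}
m\avg{\min(\E\xi_v,\E\zeta_v)}\ge\delta/4.
\end{equation}
By Lemma~\ref{cancel}, $H(\xi)+H(\zeta)=nT(L+g)$.

Order the cells arbitrarily. Let $P_v$ be the law of $\xi_v$ given the earlier entries of $\xi$, let $\mu_v$ be its mean, and put $X_v:=\min(mP_v(1),1)$. Call $v$ \emph{heavy} for the first group if $m\mu_v>KX_v$. This depends only on the earlier entries of $\xi$. Define $Y_v$, and heaviness for the second group, in the same way from $\zeta$.

A transmitted symbol is \emph{heavy} if its cell is heavy for the group of its sender. Otherwise it is \emph{proper} if its sender owns the cell, and \emph{stray} if not. Let $\beta,\gamma,\delta'$ be the expected fractions of heavy, proper and stray symbols. Then $\beta+\gamma+\delta'=1$ and $\delta'\le\delta$.

\medskip\noindent\textbf{Step 2: describing the codewords.} We describe $(\xi,\zeta)$ in four parts, and divide all entropies by $nT$.

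First we give the class of each transmitted symbol. By concavity, this costs at most $\om(\beta)+\om(\delta')$.

Next we give the proper symbols. In each coordinate the users own $q$ cells in total, so by Jensen's inequality this costs at most $\gamma\ln(m/\gamma)\le\gamma L+\beta+\delta'$.

Then we give the number of stray symbols of each group in each cell. By~\eqref{geometric} with $\tau=\delta'/m$, this costs at most $\delta'L+\om(\delta')+3\delta'$. (The cost is zero if $\delta'=0$.)

Finally we reveal the entries of $\xi$ in order, and then those of $\zeta$. The entry in a cell that is not heavy is already known. In a heavy cell we claim that
\[
H(P_v)\le\mu_v(L-\ln K+2)+3m^{-4/3}.
\]
If $X_v=1$, then $\mu_v>K/m$, and this follows from~\eqref{geometric} with $\tau=K/m$. Otherwise $P_v(1)<\mu_v/K\le\mu_v/16$. Then~\eqref{gibbs}, with $\ta_1=m^{-2}$ and $\ta_k=m^{-2k/3}$ for $k\ge2$, gives $H(P_v)\le\frac34\mu_vL+3m^{-4/3}$, which suffices. So the last part costs at most $\beta(L-\ln K+2)+6m^{-1/3}$.

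Adding the four costs, we obtain
\begin{equation}\label{describe}
g\le\om(\beta)+6\om(\delta)-\beta(\ln K-3)+6m^{-1/3}.
\end{equation}

\medskip\noindent\textbf{Step 3: coupling the groups.} Put $\rho:=L^{-2/3}$. Couple $\xi$ and $\zeta$ sequentially, cell by cell, with the weight that equals $\rho X_vY_v/(2m)$ at the value $1$ and vanishes elsewhere. This coupling is $\rho$-weak. Let $F_v$ indicate a flag at $v$, and let $\phi:=m\avg{\E F_v}=\frac\rho2\avg{\E X_vY_v}$.

Given the past and $F_v$, the entries $\xi_v$ and $\zeta_v$ are independent. Hence
\[
H(\xi,\zeta)\ge H(\xi)+H(\zeta)-nq\,h(\phi/m)\ge nT(L-\phi L-1).
\]
The nonnegative vectors $\xi-F$ and $\zeta-F$ determine $\xi-\zeta$, and so they determine $(\xi,\zeta)$ by Lemma~\ref{cancel}. Their entries have total mean $nT(1-2\phi)$. By~\eqref{geometric} with $\tau=1/m$,
\[
H(\xi,\zeta)\le nT\big((1-2\phi)L+4\big).
\]
It follows that $\phi\le5/L$, that is, $\avg{\E X_vY_v}\le10L^{-1/3}$.

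If $\E X_v>0$, then Lemma~\ref{contraction}, applied to the function $X_v$, and Pinsker's inequality give
\[
\E X_vY_v\ge\E X_v\Big(\E Y_v-\sqrt{\tfrac\rho2\ln(1/\E X_v)}\Big)\ge\E X_v\,\E Y_v-\sqrt\rho.
\]
Therefore $\avg{\E X_v\,\E Y_v}\le11L^{-1/3}$, and by the Cauchy--Schwarz inequality $\avg{\min(\E X_v,\E Y_v)}\le4L^{-1/6}$. We also have $m\E\xi_v\le K\E X_v+m\E[\xi_v\one_{v\text{ heavy}}]$, and similarly for $\zeta$. With~\eqref{split}, this gives
\begin{equation}\label{stray}
\delta\le4\beta+16KL^{-1/6}.
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.} By~\eqref{tangent},
\[
\om(\beta)\le K^{-1/4}+\tfrac14\beta\ln K,\qquad6\om(\delta)\le6K^{-1/48}+\tfrac18\delta\ln K.
\]
Inserting these bounds and~\eqref{stray} into~\eqref{describe} yields
\[
g\le7K^{-1/48}+2KL^{-1/6}\ln K+6m^{-1/3}-\beta\left(\tfrac14\ln K-3\right).
\]
For large $m$ the last term is not positive, and so $g=O(L^{-1/336})$.
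\end{proof}

\section{Open problems}\label{sec:open}

The exponent $c$ produced by the proof of Theorem~\ref{fixed} is very small. For two users, the constructions of Chang and Wolf exceed $\ln(q/2)$ by a term of order $1/q$, and we expect this to be nearly optimal.

\begin{conjecture}
For the two-user union channel, $R(\cO)=\ln(q/2)+q^{-1+o(1)}$ as $q\to\infty$.
\end{conjecture}

The error term in Theorem~\ref{many} is much weaker than the one in Theorem~\ref{fixed}. The argument for~\eqref{spread} loses too much as $T$ grows, and we have no substitute for the anonymous output of a group.

\begin{conjecture}
There is an absolute constant $c>0$ such that $R(\cO^+)\le\ln m+O(m^{-c})$ for all $T\ge2$ and $q\ge2T$.
\end{conjecture}

It would also be interesting to know whether, at the corner point $(\ln q,R_2)$ of the two-user region, $R_2-\ln q+\ln\ln q$ has a limit. The exact value of $R(\cO)$ for two users remains open for each fixed $q\ge2$.

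\appendix

\section{Proof of Lemma~\ref{contraction}}\label{app}

\begin{proof}[Proof of Lemma~\ref{contraction}]
The joint law of $(U,V)$ is $\prod_sP_s(u_s)K_s(v_s\mid u_s)$. Here $P_s$ depends on $u_{<s}$, the kernel $K_s$ depends on $(u_{<s},v_{<s})$, and $P_sK_s=Q_s$. As the coupling is $\rho$-weak, for $u$ in the support of $P_s$ we have
\[
K_s(v\mid u)\ge\Big(1-\frac{w_s(u)}{P_s(u)}\Big)\big(Q_s(v)-w_s(v)\big)\ge(1-\rho)Q_s(v).
\]
Thus $K_s=(1-\rho)Q_s+\rho K'_s$ for a kernel $K_s'$ with $P_sK'_s=Q_s$.

Reweighting by $\phi(U)/\E\phi$ changes the law of $U$, but not the law of $V$ given $U$. The new joint law is therefore $\prod_sP'_s(u_s)K_s(v_s\mid u_s)$, where $P'_s$ is the new law of $U_s$ given $U_{<s}$. Under it, $V_s$ has law $P'_sK_s$ given both pasts. By convexity and data processing,
\[
\KL{P'_sK_s}{Q_s}\le\rho\KL{P'_sK'_s}{P_sK'_s}\le\rho\KL{P'_s}{P_s}.
\]
Let $\E'$ denote expectation under the new law. By the chain rule and convexity, the relative entropy of $\Q$ with respect to the original law of $V$ is at most
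\[
\sum_s\E'\KL{P'_sK_s}{Q_s}\le\rho\sum_s\E'\KL{P'_s}{P_s}=\rho\,\E'\ln\frac{\phi}{\E\phi}\le\rho\ln\frac1{\E\phi}.\qedhere
\]
\end{proof}

\end{document}
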